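\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GL}{{\rm GL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ch}{{\rm ch\,}}
\newcommand{\len}{{\rm len}}
\newcommand{\rem}{{\rm rem}}
\newcommand{\St}{{\rm St}}
\newcommand{\barS}{{\bar S}}
\newcommand{\barlambda}{{\bar\lambda}}
\newcommand{\tl}{{\tilde\lambda}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\cL}{{\sf L}}
\newcommand{\cI}{{\sf I}}
\newcommand{\cM}{{\sf M}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf Composition Factors of Tensor Products}
\centerline{\bf of Symmetric and Exterior Algebras}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

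\section*{Abstract}

Let $E$ be the natural module for a general linear group in positive characteristic, or for a quantum general linear group at a root of unity. For all $a,b,c\geq 0$ we determine the composition factors of $\barS(E)^{\otimes a}\otimes S(E)^{\otimes b}\otimes\ext(E)^{\otimes c}$, where $\barS(E)$, $S(E)$ and $\ext(E)$ are the truncated symmetric, symmetric and exterior algebras. The case $b=c=0$ is a theorem of Donkin and Geranios, and the composition factors of $S(E)^{\otimes b}$ were known for $b\leq 2$. We deduce a formula for the divisibility index of each indecomposable injective polynomial module. We also classify, for all $n$ and $r$, the indecomposable modules for the Schur algebra $S(n,r)$ that are both projective and injective.

\section*{Introduction}

Let $E$ be the natural module for $G=\GL_n(K)$, where $K$ is algebraically closed of characteristic $p>0$. We write $S(E)$ and $\ext(E)$ for the symmetric and exterior algebras, and $\barS(E)$ for the quotient of $S(E)$ by the ideal generated by the $p$th powers of the elements of $E$. To know the composition multiplicities of all tensor products of symmetric powers would be to know the irreducible characters of $G$. A more accessible question asks which simple modules $L(\lambda)$ occur when the number of tensor factors is prescribed. That is the question answered here.

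The composition factors of $S(E)$ were found by Sullivan, \cite{Sull}, and Krop, \cite{K}. Donkin and Geranios described those of $\barS(E)^{\otimes m}$, for every $m$, in \cite{DG}, Theorem 6.5. By \cite{DG}, Corollary 6.6, this amounts to finding the composition factors $L(\lambda)$ of $S(E)^{\otimes m}$ subject to the bound $\lambda_1\leq m(p-1)$. In \cite{DG3} they removed the bound for $m=2$, the main step being an analysis of $\barS(E)^{\otimes 2}\otimes\ext(E)$. To our knowledge the problem for $m\geq 3$ has remained open. (Doty's conjecture on truncated symmetric powers, also discussed in \cite{DG}, has recently been proved by Jing and Liu, \cite{JL}.)

We remove the bound for every $m$, and allow any number of exterior factors. The answer is given in terms of numbers $y_m(\lambda)$, computed by a one-line recursion on the rows of $\lambda$ (Lemma \ref{recursion}). Write $\lambda=\lambda^0+p\lambda^1+p^2\lambda^2+\cdots$, with each $\lambda^i$ restricted. We prove that $L(\lambda)$ is a composition factor of $S(E)^{\otimes m}\otimes\ext(E)^{\otimes c}$ if and only if
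$$\lambda^0_1+p\lambda^1_1+\cdots+p^{i-1}\lambda^{i-1}_1+p^i\,y_m(\lambda^i)\leq m(p^i-1)+c\qquad\hbox{for all } i\geq 0.$$
Equivalently, we compute the intersection of the diagrams of all $\mu$ with $[\nabla(\mu):L(\lambda)]\neq 0$. Theorem \ref{main} allows truncated factors as well. Theorem \ref{additive} gives the answer in additive form: the highest weights of the composition factors of $S(E)^{\otimes m}$ are exactly the sums $\mu^0+p\mu^1+p^2\mu^2+\cdots$ in which every $L(\mu^i)$ occurs in $\barS(E)^{\otimes m}$. All of this is proved for quantum general linear groups too.

There are two applications, both to problems cited as motivation in \cite{DG}. The injective polynomial modules that remain injective over the Frobenius kernel were characterised in \cite{DG2} by means of the divisibility index, which was computed for $n\leq 3$ in \cite{DG2} and \cite{DG3}. We compute it for all $n$. Next, De Visscher and Donkin studied the polynomial modules that are both projective and injective, and their classification is the subject of \cite{DDV}, Conjecture 5.2. Theorem \ref{projinj} gives the classification, for all $n$, by a single inequality. We use our own parametrisation, and have not translated the list into that of \cite{DDV}. What we claim as new is that the list is complete.

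The proofs make no use of the Mullineux map. They rest mainly on restriction to Levi subgroups. For restricted $\lambda$ the numbers $y_m(\lambda)$ form a core, which plays the role of the \emph{base} of $\lambda$ introduced by Ariki, Kreiman and Tsuchioka, \cite{AKT}. We expect the two cores to be equal, but neither prove nor use this. The proof of Proposition \ref{lower} adapts an argument from Kashiwara's theory of Demazure modules, \cite{Kas}, and Section 6 uses quantum dimensions of tilting modules, as in \cite{And}. We do not determine multiplicities, nor the composition factors of a single product $S^{\alpha_1}E\otimes\cdots\otimes S^{\alpha_m}E$ with the degrees prescribed.

The paper is arranged as follows. Section 1 fixes notation and lists the known results that we need. Section 2 develops the principles for removing and adding a row. The core $Y(\lambda)$ is introduced in Section 3, and in Section 4 we show that it solves the problem for restricted partitions. The main theorems on composition factors are proved in Section 5. Projective and injective modules are treated in Section 6.

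\section{Preliminaries}

\subsection{Combinatorics}

We fix an integer $l\geq 2$. Congruences are modulo $l$, and $\rem(a)$ is the least non-negative integer congruent to $a$. For a partition $\lambda$ we write $\len(\lambda)$ for its length, $\deg(\lambda)$ for its degree, and $\tl$ for $(\lambda_2,\lambda_3,\ldots)$. If $g\geq\lambda_1$ then $(g,\lambda)$ denotes $(g,\lambda_1,\lambda_2,\ldots)$. The dominance order is written $\leq$, and $\Lambda^+(n)$ is the set of partitions of length at most $n$.

A partition is \emph{restricted} if all differences $\lambda_i-\lambda_{i+1}$ are less than $l$. Every partition is uniquely $\lambda=\lambda^0+l\barlambda$ with $\lambda^0$ restricted and $\barlambda$ a partition. Here $\lambda^0$ is the only restricted partition with $\lambda^0_i\equiv\lambda_i$ for all $i$, and
$$\lambda^0_1=\sum_{i\geq 1}\rem(\lambda_i-\lambda_{i+1}).$$

A node $(s,t)$ is an \emph{$i$-node} if $t-s\equiv i$. The \emph{content} of a partition records its number of $i$-nodes for each residue $i$. By a core we mean an $l$-core. A core is the only partition with its content. It cannot have both an addable and a removable $i$-node, and adding all its addable $i$-nodes gives a core; see \cite{JK}, Section 2.7. As in \cite{DG}, a removable $i$-node $R$ of $\lambda$ is \emph{suitable} if no addable $i$-node lies in a lower row, and $\lambda_R$ is the partition left by its removal.

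\subsection{Polynomial Modules and their Characters}

Let $K$ be an algebraically closed field and let $0\neq q\in K$. We assume that $l$ is the least positive integer with $1+q+\cdots+q^{l-1}=0$. Thus $q=1$, $l=p$ is the classical case. Let $G=G(n)$ be the quantum general linear group of \cite{D}, with natural module $E=E_n$. We abbreviate $S(E)$, $\barS(E)$ and $\ext(E)$ to $S$, $\barS$ and $\ext$; in general $\barS$ is the quotient of $S$ by the $l$th powers of the standard generators. For $\lambda\in\Lambda^+(n)$ we have the simple module $L(\lambda)$, the induced module $\nabla(\lambda)$, and the injective hull $I(\lambda)=I_n(\lambda)$ of $L(\lambda)$ in the category of polynomial modules. The facts recalled in this section are in \cite{D} and \cite{DG}, Section 1.

For $N\geq n\geq\len(\lambda)$, the truncation functor $d_{N,n}$ takes each of these three modules for $G(N)$ to its counterpart for $G(n)$. So composition multiplicities do not depend on $n$, and we take $n$ to be large unless we say otherwise. We regard the characters of $L(\lambda)$, $\nabla(\lambda)$ and $I(\lambda)$ as symmetric functions $\cL_\lambda$, $s_\lambda$ and $\cI_\lambda$, with $s_\lambda$ the Schur function. Putting $d_{\mu\lambda}=[\nabla(\mu):L(\lambda)]$, we have
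$$s_\mu=\sum_\lambda d_{\mu\lambda}\cL_\lambda,\qquad \cI_\lambda=\sum_\mu d_{\mu\lambda}s_\mu .$$
Hence the $\cL_\lambda$ and the $\cI_\lambda$ are dual bases for the usual inner product, and Cauchy's formula reads
\begin{equation}\label{cauchy}
\prod_{i,j}(1-x_iv_j)^{-1}=\sum_\lambda \cI_\lambda(x)\cL_\lambda(v).
\end{equation}
We have $d_{\lambda\lambda}=1$. If $d_{\mu\lambda}\neq 0$ then $\mu\geq\lambda$, and $\mu$ and $\lambda$ have the same content, \cite{Cox}. In particular $\cI_\kappa=s_\kappa$ for a core $\kappa$.

For $n\geq r$, the injective polynomial modules of degree $r$ are the direct sums of summands of the modules $S^\alpha E=S^{\alpha_1}E\otimes S^{\alpha_2}E\otimes\cdots$ of degree $r$. The module $I(\lambda)$ is a summand of $S^\lambda E$, and it is a summand of $E^{\otimes\deg(\lambda)}$ if $\lambda$ is restricted. We also need the following result, \cite{DG}, Lemma 3.11(i).

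\begin{lemma}\label{suitable}
If $R$ is a suitable node of $\lambda$ and $n$ is large, then $I(\lambda)$ is a direct summand of $I(\lambda_R)\otimes E$.
\end{lemma}

Restriction to a Levi subgroup $G(n_1)\times G(n_2)$ shows that, for two sets of variables $v,v'$,
\begin{equation}\label{levi}
\cL_\lambda(v,v')=\sum_{\alpha,\beta}b^\lambda_{\alpha\beta}\,\cL_\alpha(v)\cL_\beta(v'),\qquad b^\lambda_{\alpha\beta}\geq 0.
\end{equation}
If $t$ is a single variable, then $\cL_\lambda(v,t)$ has degree $\lambda_1$ in $t$, with leading coefficient $\cL_\tl(v)$; see \cite{Jan}, II, 2.11, and \cite{D}, Section 4.2.

\subsection{The Frobenius Morphism and Change of Characteristic}

Let $F:G\to\dot G$ be the Frobenius morphism to the ordinary general linear group over $K$. A dot indicates that a module or an invariant is taken for $\dot G$. If $K$ has characteristic $p>0$ then $\dot G$ is itself the case $q=1$, $l=p$ of our set-up. If $K$ has characteristic $0$ then $\dot\cL_\lambda=\dot\cI_\lambda=s_\lambda$. Steinberg's tensor product theorem states that $L(\lambda)\cong L(\lambda^0)\otimes\dot L(\barlambda)^F$.

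The characters of $S$, $\barS$ and $\ext$ are the products $\prod_j\phi(v_j)$, with $\phi(t)$ equal to $(1-t)^{-1}$, $1+t+\cdots+t^{l-1}$ and $1+t$ respectively. Hence
\begin{equation}\label{factor}
\ch S=\ch\barS\cdot\ch\dot S^F .
\end{equation}

Let $\zeta\in{\mathbb C}$ be a primitive $l$th root of unity. There is a ring homomorphism ${\mathbb Z}[\zeta]\to K$ taking $\zeta$ to $q$, and the $q$-Schur algebras are defined over ${\mathbb Z}[q,q^{-1}]$. By modular reduction, the simple character of highest weight $\lambda$ for $({\mathbb C},\zeta)$ is a sum of simple characters for $(K,q)$, among which is $\cL_\lambda$.

\section{Good Partitions, Special Partitions and Row Removal}

We use the terminology of \cite{DG3}.

\begin{definition}
Let $m,c\geq 0$. A partition $\lambda$ is \emph{$(m,c)$-good} if $L(\lambda)$ is a composition factor of $S^{\otimes m}\otimes\ext^{\otimes c}$, and \emph{$(m,c)$-special} if $L(\lambda)$ is a composition factor of $\barS^{\otimes m}\otimes\ext^{\otimes c}$. For $c=0$ we say \emph{$m$-good} and \emph{$m$-special}. We put
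$$z_m(\lambda)=\min\{\mu_{m+1}\mid d_{\mu\lambda}\neq 0\}.$$
\end{definition}

Thus $(z_0(\lambda),z_1(\lambda),\ldots)$ is the partition whose diagram is the intersection of the diagrams of all $\mu$ with $d_{\mu\lambda}\neq 0$. The next lemma is in \cite{DG3}, Section 1, in the classical case.

\begin{lemma}\label{basic}
(i) A partition $\lambda$ is $(m,c)$-good if and only if $z_m(\lambda)\leq c$.

(ii) Every $(m,c)$-special partition is $(m,c)$-good, and the converse holds for restricted partitions.
\end{lemma}

\begin{proof}
By Pieri's formulas, the character of $S^{\otimes m}\otimes\ext^{\otimes c}$ is a sum of Schur functions in which $s_\mu$ occurs exactly when $\mu_{m+1}\leq c$. This gives (i). By Steinberg's theorem, $L(\mu)\otimes\dot L(\tau)^F$ has no restricted composition factor if $\tau\neq 0$. So (ii) follows from (\ref{factor}).
\end{proof}

We write $\alpha\preceq\lambda$ if $b^\lambda_{\alpha\beta}\neq 0$ in (\ref{levi}) for some $\beta$. This relation is reflexive, and it is transitive, as one sees by using three sets of variables. We have $0\preceq\lambda$ and $\tl\preceq\lambda$.

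\begin{lemma}\label{twist}
Suppose that $\alpha$ is restricted, that $\alpha\preceq\lambda^0$, and that $\rho\preceq\barlambda$ for $\dot G$. Then $\alpha+l\rho\preceq\lambda$. In particular $\lambda^0\preceq\lambda$.
\end{lemma}

\begin{proof}
Expand both factors of $\cL_\lambda(v,v')=\cL_{\lambda^0}(v,v')\,\dot\cL_\barlambda(v,v')^F$ by (\ref{levi}). There is no cancellation, and one of the terms is $\cL_\alpha(v)\dot\cL_\rho(v)^F=\cL_{\alpha+l\rho}(v)$ times a non-zero character in $v'$.
\end{proof}

By a \emph{positive series} we mean a product $\Phi=\prod_j\phi(v_j)$, where $\phi$ is a real power series with constant term $1$, such that all coefficients in the expansion $\Phi=\sum_\lambda\Phi_\lambda\cL_\lambda$ are non-negative. Its \emph{support} is the set of $\lambda$ with $\Phi_\lambda>0$. The characters of $S$, $\barS$ and $\ext$ are positive series, and a product of positive series is a positive series.

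\begin{lemma}\label{closed}
If $\lambda$ is in the support of a positive series $\Phi$ and $\alpha\preceq\lambda$, then $\alpha$ is in the support of $\Phi$. In particular, if $\lambda$ is $(m,c)$-good (resp.\ special) then so is every $\alpha\preceq\lambda$.
\end{lemma}

\begin{proof}
Since $\Phi(v,v')=\Phi(v)\Phi(v')$, we have $\Phi_\alpha\Phi_\beta=\sum_\mu\Phi_\mu b^\mu_{\alpha\beta}\geq\Phi_\lambda b^\lambda_{\alpha\beta}$.
\end{proof}

Taking $\alpha=\lambda^0$ gives a short proof of \cite{DG}, Proposition 6.2. We now give two ways of adding a row. For the first, compare \cite{DG}, Proposition 3.5.

\begin{lemma}\label{toprow}
Let $w=m(l-1)+c$. If $\lambda$ is $(m,c)$-special then $\lambda_1\leq w$ and $(w,\lambda)$ is $(m,c)$-special.
\end{lemma}

\begin{proof}
The character of $\barS^{\otimes m}\otimes\ext^{\otimes c}$ is $\Phi=\prod_j\phi(v_j)$, with $\phi$ a monic polynomial of degree $w$. So $\mu_1\leq w$ for all $\mu$ in the support. Comparing coefficients of $t^w$ in $\Phi(v,t)=\Phi(v)\phi(t)$, we get $\sum_{\mu_1=w}\Phi_\mu\cL_{\tilde\mu}=\Phi$. Hence $\Phi_{(w,\lambda)}=\Phi_\lambda$.
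\end{proof}

\begin{lemma}\label{bernstein}
For each partition $\lambda$ there exist $j\geq\lambda_1$ and $\alpha\preceq\tl$ such that $L(\lambda)$ is a composition factor of $S^jE\otimes L(\alpha)$. The same holds for $\dot G$.
\end{lemma}

\begin{proof}
Let $g=\lambda_1$. We use the Bernstein operator $B=\sum_{i\geq 0}(-1)^is_{(g+i)}s_{(1^i)}^\perp$, where $\perp$ denotes the adjoint of multiplication. It satisfies $Bs_\mu=s_{(g,\mu)}$ for $\mu_1\leq g$; see \cite{Mac}, I, Section 5, Example 29. Now $\cL_\tl$ is $s_\tl$ plus a combination of $s_\mu$ with $\mu<\tl$. So $B\cL_\tl$ is $s_\lambda$ plus a combination of $s_\nu$ with $\nu<\lambda$, and $\cL_\lambda$ has coefficient $1$ in it. On the other hand,
$$s_{(1^i)}^\perp\cL_\tl=\sum_{\alpha,\beta}b^{\tl}_{\alpha\beta}\langle s_{(1^i)},\cL_\beta\rangle\,\cL_\alpha$$
involves only partitions $\alpha\preceq\tl$. Hence $\cL_\lambda$ occurs in $s_{(g+i)}\cL_\alpha$ for some $i\geq 0$ and some $\alpha\preceq\tl$.
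\end{proof}

\section{A Core Attached to a Partition}

\begin{definition}
Let $\lambda$ be a partition and $X$ a finite set of positive integers. Form the partition $\lambda[X]$ by deleting the entries $\lambda_s$ with $s\in X$, and adding to each remaining entry $\lambda_s$ the number of elements of $X$ greater than $s$. For $m\geq 0$ we put
$$y_m(\lambda)=\min\{\,\lambda[X]^0_1\ :\ |X|=m\,\},\qquad Y(\lambda)=(y_0(\lambda),y_1(\lambda),\ldots).$$
\end{definition}

Here $\lambda[X]^0_1$ is the first entry of the restricted part of $\lambda[X]$. It depends only on the entries of $\lambda$ modulo $l$, so $y_m(\lambda)=y_m(\lambda^0)$. Taking $X=\{1,\ldots,m\}$, we see that $y_m(\lambda)=0$ for $m\geq\len(\lambda)$. We set $y_{-1}(\lambda)=\infty$.

\begin{lemma}\label{recursion}
We have $y_m(\lambda)=\min\{y_{m-1}(\tl),b\}$, where $b$ is the least integer with $b\geq y_m(\tl)$ and $b\equiv\lambda_1+m$.
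\end{lemma}

\begin{proof}
Let $|X|=m$ and put $X'=\{x-1\mid x\in X,\ x>1\}$. If $1\in X$ then $|X'|=m-1$ and $\lambda[X]=\tl[X']$. If $1\notin X$ then $|X'|=m$ and $\lambda[X]=(\lambda_1+m,\tl[X'])$. In that case $\lambda[X]^0_1$ is the least integer that is at least $\tl[X']^0_1$ and is congruent to $\lambda_1+m$. Now minimise over $X$.
\end{proof}

For example, if $l=3$ then $Y(2)=(2)$ and $Y(3,2)=(3,1)$. By induction on $n$ the lemma gives
\begin{equation}\label{last}
y_{n-1}(\lambda)=\min_{1\leq i\leq n}\rem(\lambda_i+n-i)\qquad\hbox{for }\lambda\in\Lambda^+(n).
\end{equation}

For a partition $\nu$, let $\pi_i\nu$ be the result of adding all addable $i$-nodes. Represent $\nu$ by beads at the positions $\nu_j-j$, $j\geq 1$. Then $\pi_i$ moves a bead from $a-1$ to $a$ whenever $a\equiv i$ and $a$ is vacant. These are sorting operators, so they satisfy $\pi_i^2=\pi_i$, $\pi_i\pi_j=\pi_j\pi_i$ for $j\not\equiv i\pm1$, and, if $l\geq 3$, $\pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1}$. For an integer $g$ we put
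$$u_g=\pi_{g-1}\pi_{g-2}\cdots\pi_{g-l+1},$$
the rightmost factor acting first.

\begin{lemma}\label{ug}
(i) We have $Y(\lambda)=u_{\lambda_1}Y(\tl)$. In particular $Y(\lambda)$ is a core.

(ii) The following relations hold:
\begin{align*}
&{\rm(a)}\ \ \pi_{g-1}u_g=u_g; &&{\rm(b)}\ \ u_g\pi_g=\pi_{g-1}u_{g-1};\\
&{\rm(c)}\ \ u_g\pi_{g+1}=u_g; &&{\rm(d)}\ \ u_g\pi_j=\pi_{j-1}u_g\ \hbox{ for } j\not\equiv g,\,g+1.
\end{align*}
\end{lemma}

\begin{proof}
(i) Cut the positions into segments $\{a,\ldots,a+l-1\}$ with $a\equiv g$. The operator $u_g$ sweeps through each segment from left to right. It carries each bead to the end of its segment or to the place just before the original position of the next bead, whichever comes first. That is,
$$(u_g\nu)_{m+1}=\min\{\nu_m,\ \nu_{m+1}+\rem(g+m-\nu_{m+1})\},$$
with $\nu_0=\infty$. This is the recursion of Lemma \ref{recursion}. Since $Y(0)=0$ and each $\pi_i$ preserves cores, (i) follows by induction on length.

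(ii) Relations (a) and (c) follow from $\pi_i^2=\pi_i$. Both sides of (b) equal $\pi_{g-1}\cdots\pi_{g-l}$. For (d), move $\pi_j$ to the left until it meets $\pi_j\pi_{j-1}$, apply the braid relation, and move the resulting left-hand factor $\pi_{j-1}$ to the front.
\end{proof}

\begin{lemma}\label{node}
Let $\lambda\neq 0$ be restricted. Then, for some $i$, there is a suitable $i$-node $R$ of $\lambda$ such that $\lambda_R$ is restricted and one of the following holds:

(i) $Y(\lambda)=Y(\lambda_R)$;

(ii) $Y(\lambda)=\pi_iY(\lambda_R)$ and $\lambda$ has no addable $i$-node.
\end{lemma}

\begin{proof}
Let $k=\len(\lambda)$ and $i=\lambda_k-k$. For $1\leq s\leq k+1$, call row $s$ \emph{negative} if $\lambda_s\equiv i+s$ and \emph{positive} if $\lambda_s+1\equiv i+s$. No row is both, and every addable $i$-node lies in a positive row. Row $k$ is negative. Row $k+1$ is not positive, since $0<\lambda_k<l$. Let $t$ be least such that row $t$ is negative and no lower row is positive. Thus $t\leq k$. Put $R=(t,\lambda_t)$.

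If $\lambda_{t+1}=\lambda_t$ then row $t+1$ would be positive. So $R$ is removable, and it is a suitable $i$-node. If $\lambda_R$ were not restricted then we would have $t>1$ and $\lambda_{t-1}-\lambda_t=l-1$. Row $t-1$ would then be negative, contrary to the choice of $t$.

Put $Y_s=Y(\lambda_s,\lambda_{s+1},\ldots)$, and define $Y'_s$ in the same way from $\lambda_R$. We claim that
$$\pi_{i+s}Y_{s+1}=Y_{s+1}\qquad\hbox{for } t\leq s\leq k.$$
For $s=k$ this holds because $Y_{k+1}=0$ and $i+k=\lambda_k\not\equiv 0$. Suppose that it holds for some $s>t$. We have $Y_s=u_{\lambda_s}Y_{s+1}$, and row $s$ is not positive. So $\pi_{i+s-1}Y_s=Y_s$, by relation (a) if row $s$ is negative and by relation (d) otherwise. This proves the claim.

Since $\lambda_t\equiv i+t$, the claim and relation (b) give
$$Y_t=u_{\lambda_t}\pi_{\lambda_t}Y_{t+1}=\pi_{i+t-1}u_{\lambda_t-1}Y_{t+1}=\pi_{i+t-1}Y'_t .$$
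We now move upwards. Suppose that $s<t$ and $Y_{s+1}=\pi_{i+s}Y'_{s+1}$. If row $s$ is neither positive nor negative, then $Y_s=\pi_{i+s-1}Y'_s$ by (d). If row $s$ is positive, then $Y_s=Y'_s$ by (c), and (i) follows. By the choice of $t$, we cannot meet a negative row before a positive one. So either (i) holds, or there is no positive row at all and $Y_1=\pi_iY'_1$, which is (ii).
\end{proof}

\section{Restricted Partitions}

We show that $z_m(\lambda)=y_m(\lambda)$ for restricted $\lambda$, proving the two inequalities separately.

Define operators $f_i$ and $e_i$ on symmetric functions as follows: $f_is_\mu$ (resp.\ $e_is_\mu$) is the sum of the $s_\nu$ with $\nu$ obtained from $\mu$ by adding (resp.\ removing) an $i$-node. They are adjoint to each other. We have $e_if_j-f_je_i=0$ for $i\not\equiv j$, while $e_if_i-f_ie_i$ multiplies $s_\mu$ by a scalar depending only on the content of $\mu$; see for example \cite{LLT}. The functions $f_i\cL_\lambda$ and $f_i\cI_\lambda$ are the characters of the parts of $L(\lambda)\otimes E$ and $I(\lambda)\otimes E$ of a given content. So $f_i$ takes sums of simple characters to sums of simple characters, and sums of injective characters to sums of injective characters.

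\begin{proposition}\label{lower}
Let $\lambda$ be restricted. If $d_{\mu\lambda}\neq 0$ then the diagram of $\mu$ contains that of $Y(\lambda)$. Thus $z_m(\lambda)\geq y_m(\lambda)$ for all $m$.
\end{proposition}

\begin{proof}
For a core $\kappa$, let $U_\kappa$ be the span of the functions $f_{j_1}\cdots f_{j_r}s_\kappa$, $r\geq 0$. Say that $\lambda$ \emph{lies over} $\kappa$ if $\langle\cL_\lambda,U_\kappa\rangle\neq 0$. Since $s_\kappa=\cI_\kappa$, each $f_{j_1}\cdots f_{j_r}s_\kappa$ is a sum of injective characters, and $\lambda$ lies over $\kappa$ exactly when $\cI_\lambda$ occurs in one of these sums. In that case every $s_\mu$ occurring in $\cI_\lambda$ has $\mu\supseteq\kappa$. So it suffices to show that $\lambda$ lies over $Y(\lambda)$. We use induction on degree, the case $\lambda=0$ being clear.

Choose $R$ and $i$ as in Lemma \ref{node}, and put $\kappa=Y(\lambda_R)$. By Lemma \ref{suitable}, $\cI_\lambda$ occurs in $f_i\cI_{\lambda_R}$. Since $\lambda_R$ lies over $\kappa$, so does $\lambda$. We may therefore assume that $Y(\lambda)=\kappa^+$, where $\kappa^+=\pi_i\kappa\neq\kappa$, and that $\lambda$ has no addable $i$-node.

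Then $f_is_\lambda=0$. As $\cL_\lambda$ occurs in $s_\lambda$, positivity gives $f_i\cL_\lambda=0$. So $\cL_\lambda$ is orthogonal to the image of $e_i$. The core $\kappa$ has no removable $i$-node, so $e_i^as_{\kappa^+}=a!\,s_\kappa$, where $a$ is the number of nodes added. By the commutation relations, the space $\sum_{b\geq 0}e_i^bU_{\kappa^+}$ is stable under all $f_j$. It contains $s_\kappa$, and hence contains $U_\kappa$. Now $\cL_\lambda$ is not orthogonal to $U_\kappa$, but it is orthogonal to $e_i^bU_{\kappa^+}$ for $b>0$. Hence $\lambda$ lies over $\kappa^+$.
\end{proof}

\begin{proposition}\label{restricted}
A restricted partition $\lambda$ is $(m,c)$-good if and only if $y_m(\lambda)\leq c$. That is, $z_m(\lambda)=y_m(\lambda)$.
\end{proposition}

\begin{proof}
By Proposition \ref{lower}, it remains to show that $\lambda$ is $(m,c)$-good if $y_m(\lambda)\leq c$. We use induction on $\len(\lambda)$, for all $m$ and $c$. The case $\lambda=0$ is clear. Otherwise Lemma \ref{recursion} leaves two cases.

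\medskip
{\it Case 1.} We have $m\geq 1$ and $y_{m-1}(\tl)\leq c$. Then $\tl$ is $(m-1,c)$-good, and by Lemma \ref{closed} so is every $\alpha\preceq\tl$. By Lemma \ref{bernstein}, $\lambda$ is $(m,c)$-good.

\medskip
{\it Case 2.} There is an integer $b\equiv\lambda_1+m$ with $y_m(\tl)\leq b\leq c$. Then $\tl$ is $(m,b)$-good and restricted, hence $(m,b)$-special. Put $w=m(l-1)+b$. By Lemma \ref{toprow}, $(w,\tl)$ is $(m,b)$-special. Since $w\equiv\lambda_1$, its restricted part is $\lambda$. By Lemmas \ref{twist} and \ref{closed}, $\lambda$ is $(m,b)$-special, and so it is $(m,c)$-good.
\end{proof}

\section{The Main Theorems on Composition Factors}

\begin{proposition}\label{special}
A partition $\lambda$ is $(m,c)$-special if and only if $y_m(\lambda)\leq c$ and $\lambda_1\leq m(l-1)+c$.
\end{proposition}

\begin{proof}
Put $w=m(l-1)+c$. If $\lambda$ is $(m,c)$-special then $\lambda_1\leq w$ and $\lambda^0$ is $(m,c)$-special. So $y_m(\lambda)=y_m(\lambda^0)\leq c$, by Proposition \ref{restricted}.

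Suppose conversely that the two inequalities hold. They depend only on $l$, as does the character of $\barS^{\otimes m}\otimes\ext^{\otimes c}$. By modular reduction we may therefore assume that $K={\mathbb C}$. The partition $\lambda^0$ is $(m,c)$-special, by Proposition \ref{restricted} and Lemma \ref{basic}. Choose $k>\len(\barlambda)$, and let $\mu$ be obtained by placing $k$ rows of length $w$ above $\lambda^0$. By Lemma \ref{toprow}, $\mu$ is $(m,c)$-special.

Let $d=\lfloor(w-\lambda^0_1)/l\rfloor$, so that $\barlambda_1\leq d$. Then $\bar\mu$ is the rectangle $(d^k)$, and $\mu^0$ consists of $k$ rows of length $w-ld$ above $\lambda^0$. Removing these rows one at a time gives $\lambda^0\preceq\mu^0$. The diagram of $\barlambda$ lies inside $(d^k)$, and the simple characters of $\dot G$ are the Schur functions, so $\barlambda\preceq\bar\mu$ for $\dot G$. By Lemma \ref{twist} we have $\lambda\preceq\mu$, and by Lemma \ref{closed} the partition $\lambda$ is $(m,c)$-special.
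\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $a,b,c\geq 0$ and put $m=a+b$. Then $L(\lambda)$ is a composition factor of $\barS(E)^{\otimes a}\otimes S(E)^{\otimes b}\otimes\ext(E)^{\otimes c}$ if and only if
$$y_m(\lambda)\leq c\qquad\hbox{and}\qquad\lambda^0_1+l\,\dot z_b(\barlambda)\leq m(l-1)+c.$$
In particular, for every partition $\lambda$ and every $m\geq 0$,
\begin{equation}\label{zrec}
z_m(\lambda)=\max\{\,y_m(\lambda),\ \lambda^0_1+l\,\dot z_m(\barlambda)-m(l-1)\,\}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{factor}), the module has the same character as $\barS^{\otimes m}\otimes\ext^{\otimes c}\otimes(\dot S^{\otimes b})^F$. By Steinberg's theorem, $L(\lambda)$ occurs in it if and only if there is a partition $\rho$ such that $\lambda^0+l\rho$ is $(m,c)$-special and $\dot L(\barlambda)$ occurs in $\dot L(\rho)\otimes\dot S^{\otimes b}$. By Proposition \ref{special}, the first condition means that $y_m(\lambda)\leq c$ and $\rho_1\leq c'$, where
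$$c'=\lfloor(m(l-1)+c-\lambda^0_1)/l\rfloor .$$
If $c'<0$ then there is no such $\rho$, and the second inequality of the theorem fails. If $c'\geq 0$ then the $\dot L(\rho)$ with $\rho_1\leq c'$ are precisely the composition factors of $\ext(\dot E)^{\otimes c'}$. So the second condition holds for one of them if and only if $\barlambda$ is $(b,c')$-good for $\dot G$, that is, $\dot z_b(\barlambda)\leq c'$. This proves the first assertion. Taking $a=0$ gives (\ref{zrec}).
\end{proof}

In characteristic $0$ we have $\dot z_b(\barlambda)=\barlambda_{b+1}$, so the theorem is explicit as it stands. In characteristic $p>0$ we apply (\ref{zrec}) to $\dot G$. Put $N_0=1$ and $N_i=lp^{i-1}$ for $i\geq 1$. Write $\lambda=\sum_{i\geq 0}N_i\lambda^i$, where $\lambda^0$ is restricted and the $\lambda^i$ with $i\geq 1$ are $p$-restricted. Let $\dot y_m$ be defined as $y_m$, with $p$ in place of $l$. We put $t_{m,0}(\lambda)=y_m(\lambda)$ and
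$$t_{m,i}(\lambda)=\sum_{j<i}N_j\lambda^j_1+N_i\,\dot y_m(\lambda^i)-m(N_i-1)\qquad\hbox{for } i\geq 1.$$
For $i\geq 1$ we then have
\begin{equation}\label{trec}
t_{m,i}(\lambda)=\lambda^0_1+l\,\dot t_{m,i-1}(\barlambda)-m(l-1).
\end{equation}

\begin{corollary}\label{closedform}
Suppose that $K$ has characteristic $p>0$ and that $\lambda^i=0$ for $i>k$. Then $z_m(\lambda)=\max_{0\leq i\leq k}t_{m,i}(\lambda)$. Thus $\lambda$ is $(m,c)$-good if and only if $t_{m,i}(\lambda)\leq c$ for all $i\geq 0$.
\end{corollary}

\begin{proof}
For $k=0$ this is Proposition \ref{restricted}. The general case follows from (\ref{zrec}) and (\ref{trec}) by induction on $k$.
\end{proof}

For example, let $l=2$ and $\lambda=(2,2)$. Then $z_1(\lambda)=1$ in characteristic $0$, while $z_1(\lambda)=0$ in characteristic $2$. So $L(2,2)$ occurs in $S^4E$ in the second case but not in the first.

We now put the answer in additive form. The case $(m,c)=(2,1)$ of the next lemma, for the classical group, is \cite{DG3}, Theorem 2.10.

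\begin{lemma}\label{columns}
Every $(m,c)$-special partition has the form $\kappa+\mu$, where $\kappa$ is a partition with $\kappa_1\leq c$ and $\mu$ is $m$-special.
\end{lemma}

\begin{proof}
We use induction on $c$, and may assume that $c\geq 1$. Let $\lambda$ be $(m,c)$-special, and put $w=m(l-1)+c$ and $\nu=(w,\lambda)$. It is enough to delete one of the $w$ columns of $\nu$ so as to leave a partition $\nu^-$ with $y_m(\nu^-)\leq c-1$. For then $\nu^-$ is $(m,c-1)$-special by Proposition \ref{special}. So is the partition formed by its rows after the first, and this differs from $\lambda$ by at most one column.

We have $y_m(\lambda)\leq c$ and $w+m\equiv c$. By the proof of Lemma \ref{recursion}, there is a set $X$, with $|X|=m$ and $1\notin X$, such that $c'=\nu[X]^0_1$ satisfies $c'\leq c$ and $c'\equiv c$. Read the boundary of $\nu$ from the bottom, as a word with a bead for each row and a gap for each column. The word begins with infinitely many beads, for the empty rows, and ends with the bead of the first row. Mark the beads of the rows in $X$. The unmarked beads cut the word into \emph{runs}, made up of gaps and marked beads. The lengths of the runs are the differences between consecutive entries of $\nu[X]$, so $c'$ is the sum of their remainders modulo $l$. To delete a column is to delete a gap.

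If some gap lies in a run whose length is not divisible by $l$, then deleting it lowers the sum to $c'-1$. Suppose that there is no such gap. If $c'<c$ then $c'\leq c-l$, and deleting any gap gives the sum $c'+l-1\leq c-1$. Finally, let $c'=c$. Then some run has length not divisible by $l$, and it consists of marked beads. Unmark its first bead, which lowers the sum to $c-1$. Now delete any gap, and mark the unmarked bead immediately before the run that contained it. The preceding run is thereby lengthened by a multiple of $l$. So the sum is still $c-1$, and there are again $m$ marked beads.
\end{proof}

\begin{theorem}\label{additive}
A partition $\lambda$ is $(m,c)$-good if and only if $\lambda=\kappa+\mu+l\tau$, for partitions $\kappa,\mu,\tau$ such that $\kappa_1\leq c$, $\mu$ is $m$-special, and $\tau$ is $m$-good for $\dot G$.

In particular, in characteristic $p>0$, the $m$-good partitions are exactly the sums
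$$\mu^0+l\mu^1+lp\,\mu^2+lp^2\mu^3+\cdots$$
in which $\mu^0$ is $m$-special for $G$ and $\mu^1,\mu^2,\ldots$ are $m$-special for $\dot G$.
\end{theorem}

\begin{proof}
Such a partition is the highest weight of $L(\kappa)\otimes L(\mu)\otimes\dot L(\tau)^F$, so it is $(m,c)$-good by (\ref{factor}).

Conversely, let $\lambda\neq 0$ be $(m,c)$-good. By the proof of Theorem \ref{main}, $y_m(\lambda)\leq c$ and $\barlambda$ is $(m,c')$-good for $\dot G$. We can write $\barlambda=\rho+\tau$, with $\rho_1\leq c'$ and $\tau$ an $m$-good partition for $\dot G$. In characteristic $0$ this is clear, since $\barlambda_{m+1}\leq c'$. In characteristic $p$ it follows by induction on degree from the theorem for $\dot G$. Now $\lambda^0+l\rho$ is $(m,c)$-special by Proposition \ref{special}, so it has the form $\kappa+\mu$ of Lemma \ref{columns}. The last assertion follows by iteration.
\end{proof}

\begin{remark}\rm
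By \cite{DG}, Theorem 6.5, each $\mu^i$ is in turn a sum of distinguished partitions in the sense of that paper. For $m=1$ we recover the description of Krop and Sullivan.
\end{remark}

For the rest of the paper $n$ is fixed and $\lambda\in\Lambda^+(n)$. The \emph{divisibility index} of $I_n(\lambda)$ is the largest $j$ such that the tensor product of $I_n(\lambda)$ with the $(-j)$th power of the determinant is polynomial. Let $G_1$ be the Frobenius kernel.

\begin{corollary}\label{divind}
The divisibility index of $I_n(\lambda)$ is $z_{n-1}(\lambda)$, as given by (\ref{last}), (\ref{zrec}) and Corollary \ref{closedform}. In characteristic $p>0$, the module $I_n(\lambda)$ is injective over $G_1$ if and only if $t_{n-1,i}(\lambda)\geq 0$ for some $i\geq 1$.
\end{corollary}

\begin{proof}
By \cite{DG2}, Lemma 3.7, the divisibility index is the least $\mu_n$ with $d_{\mu\lambda}\neq 0$. By \cite{DG2}, Theorem 4.1, $I_n(\lambda)$ is injective over $G_1$ if and only if $\lambda^0_1+l\,\dot z_{n-1}(\barlambda)\geq(n-1)(l-1)$. Now use Corollary \ref{closedform} for $\dot G$, together with (\ref{trec}).
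\end{proof}

\section{Projective and Injective Polynomial Modules}

In this section projective means projective in the category of polynomial $G(n)$-modules. Equivalently, in degree $r$, it means projective over the Schur algebra $S(n,r)$. We assume that $n\geq 2$, the case $n=1$ being trivial. Put $\delta=(n-1,\ldots,1,0)$ and $\St=\nabla((l-1)\delta)$. Let $w_0$ denote reversal of an $n$-tuple, and let $T(\theta)$ be the indecomposable tilting module of highest weight $\theta$. We use the following standard facts; see \cite{D}, Chapter 3, and \cite{Jan}, II, Chapters 10, 11 and E.

\medskip
(T1) Tensor products preserve the classes of tilting modules and of modules with a good filtration. Restriction to a Levi subgroup preserves tilting modules. Tilting modules are self-dual for the contravariant duality, so $I(\lambda)$ is projective if and only if it is tilting.

\smallskip
(T2) The module $\St$ is simple, projective and injective over $G_1$. If $M$ is a tilting $\dot G$-module then $\St\otimes M^F$ is tilting. If $\theta-(l-1)\delta$ is dominant then $T(\theta)$ is a summand of $T(\theta-(l-1)\delta)\otimes\St$, and so is injective over $G_1$. The character of a $G$-module that is injective over $G_1$ is divisible by $\ch\St$.

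\smallskip
(T3) The indecomposable injective $G_1T$-modules, where $T$ is the diagonal torus, are the hulls $\hat Q(\sigma+l\gamma)$ of the simple modules, for restricted $\sigma\in\Lambda^+(n)$ and $\gamma\in{\mathbb Z}^n$. The module $\hat Q(\sigma+l\gamma)$ has unique highest weight $(l-1)\delta+w_0(\sigma-(l-1)\delta)+l\gamma$.

\smallskip
(T4) We have $\Hom_{G_1}(L(\lambda^0),I(\lambda))\cong\dot I(\barlambda)^F$. If $I(\lambda)$ is injective over $G_1$ then $\ch I(\lambda)=\ch\hat Q(\lambda^0)\cdot\ch\dot I(\barlambda)^F$. (See \cite{DG2}, Lemma 3.2 and its proof.)

\medskip
The key step is a restriction to $G(2)$. Let $\eta=\exp(\pi\sqrt{-1}/l)$. For a $G(2)$-module $M$, let $\dim_\eta M$ be the value of its character at $(\eta,\eta^{-1})$. If $\theta_1-\theta_2\leq l-2$ then $T(\theta)=\nabla(\theta)$, and
$$\dim_\eta T(\theta)=\frac{\sin((\theta_1-\theta_2+1)\pi/l)}{\sin(\pi/l)}>0.$$
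By (T2), $\dim_\eta$ vanishes on modules that are injective over $G_1$, in particular on $T(\theta)$ for $\theta_1-\theta_2\geq l-1$. So $\dim_\eta$ is non-negative on tilting modules.

For any partition $\nu$ we define the $G(2)$-module $J(\nu)=d_{N,2}I_N(\nu)$, with $N$ large. Thus $\dim_\eta J(\nu)=\cI_\nu(\eta,\eta^{-1})$.

\begin{lemma}\label{ranktwo}
If $\nu$ is not restricted and $J(\nu)$ is tilting, then $\dim_\eta J(\nu)=0$.
\end{lemma}

\begin{proof}
The module $J(\nu)$ is a summand of $S^\nu E_2=S^dE_2\otimes M$, where $d=\nu_1\geq l$ and $M$ has a good filtration. For $G(2)$ we have $\St=S^{l-1}E_2$. The module $\St\otimes S^{d-l+1}E_2$ has a good filtration and highest weight $(d,0)$, so it maps onto $S^dE_2$ with a kernel $C$ that has a good filtration. Since $J(\nu)$ is tilting, $\Ext^1_{G(2)}(J(\nu),C\otimes M)=0$. Hence the inclusion of $J(\nu)$ in $S^dE_2\otimes M$ lifts, and $J(\nu)$ is a summand of $\St\otimes S^{d-l+1}E_2\otimes M$. It is therefore injective over $G_1$.
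\end{proof}

\begin{lemma}\label{restriction}
The restriction of $I_n(\lambda)$ to $G(2)$, acting in the last two coordinates, is a direct sum of modules $J(\nu)$, in which $J(\nu)$ is taken $[L(\nu)\otimes S^{\otimes(n-2)}:L(\lambda)]$ times.
\end{lemma}

\begin{proof}
Let $N$ be large, and restrict $I_{n-2+N}(\lambda)$ to $G(N)$, acting in the last $N$ coordinates. A tensor product of symmetric powers restricts to a direct sum of such products. So the restriction is an injective polynomial module, and it is a direct sum of modules $I_N(\nu)$. Its character is $\cI_\lambda(1,\ldots,1,x)$, with $n-2$ entries $1$. By (\ref{cauchy}),
$$\sum_\mu\cI_\mu(1,\ldots,1,x)\,\cL_\mu=(\ch S)^{n-2}\sum_\nu\cI_\nu(x)\,\cL_\nu ,$$
so the multiplicities are as stated. Now pass to the sum of the weight spaces whose last $N-2$ coordinates are zero.
\end{proof}

\begin{proposition}\label{key}
Suppose that $\lambda\in\Lambda^+(n)$ is not restricted and that $I_n(\lambda)\cong T(\theta)$. Then $\theta-(l-1)\delta$ is dominant.
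\end{proposition}

\begin{proof}
{\it Step 1. A positive series.} Put
$$\psi(t)=\frac{1+t^l}{(1-\eta t)(1-\eta^{-1}t)},\qquad \cM=\prod_j\psi(v_j)=\sum_\kappa\cM_\kappa\cL_\kappa .$$
Since $\psi$ is a real polynomial of degree $l-2$, we have $\cM_\kappa=0$ unless $\kappa_1\leq l-2$. In particular only restricted $\kappa$ occur. Setting $x=(\eta,\eta^{-1})$ in (\ref{cauchy}) gives
$$\sum_\nu\dim_\eta J(\nu)\,\cL_\nu=\cM\cdot\sum_{j\geq 0}(-1)^j\,\ch(S^j\dot E)^F .$$
By Steinberg's theorem, for restricted $\kappa$ and any partition $\sigma$,
\begin{equation}\label{qdim}
\dim_\eta J(\kappa+l\sigma)=(-1)^{\deg(\sigma)}\,\cM_\kappa\,[\dot S:\dot L(\sigma)].
\end{equation}
For restricted $\kappa$ the module $J(\kappa)$ is a summand of a tensor power of $E_2$, so it is tilting and $\cM_\kappa=\dim_\eta J(\kappa)\geq 0$. Thus $\cM$ is a positive series, and so is $\Phi=\cM\cdot(\ch S)^{n-2}$.

\medskip
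Let $\mathcal N$ be the set of $\nu$ such that $L(\lambda)$ is a composition factor of $L(\nu)\otimes S^{\otimes(n-2)}$. By Lemma \ref{restriction} and (T1), $J(\nu)$ is tilting for all $\nu\in\mathcal N$.

\medskip
{\it Step 2. We have $\dim_\eta J(\nu)=0$ for all $\nu\in\mathcal N$.} Suppose that this fails for some $\nu$. By Lemma \ref{ranktwo}, $\nu$ is restricted, so $\cM_\nu>0$ and $\lambda$ is in the support of $\Phi$. Apply Lemma \ref{bernstein} to $\barlambda\neq 0$. We obtain $j>0$ and $\alpha\preceq\barlambda$ (for $\dot G$) such that $\dot L(\barlambda)$ occurs in $S^j\dot E\otimes\dot L(\alpha)$. So there is a composition factor $\dot L(\sigma)$ of $S^j\dot E$ such that $L(\lambda)$ occurs in $L(\lambda^0+l\alpha)\otimes\dot L(\sigma)^F$.

By Lemmas \ref{twist} and \ref{closed}, $\lambda^0+l\alpha$ is in the support of $\Phi$. So $L(\lambda^0+l\alpha)$ occurs in $L(\kappa)\otimes S^{\otimes(n-2)}$ for some $\kappa$ with $\cM_\kappa>0$. Since $\kappa$ is restricted, $L(\kappa)\otimes\dot L(\sigma)^F=L(\kappa+l\sigma)$, and it follows that $\kappa+l\sigma\in\mathcal N$. This partition is not restricted, and $\dim_\eta J(\kappa+l\sigma)\neq 0$ by (\ref{qdim}). This contradicts Lemma \ref{ranktwo}.

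\medskip
{\it Step 3. Conclusion.} By Step 2, $\dim_\eta$ vanishes on the restriction of $T(\theta)$ to $G(2)$. As characters are symmetric, the same holds when $G(2)$ acts in the coordinates $i,i+1$, for any $1\leq i<n$. This restriction is tilting, so $\dim_\eta$ vanishes on each of its summands. The weight spaces that agree with $\theta$ outside the coordinates $i,i+1$ form a summand with highest weight $(\theta_i,\theta_{i+1})$. Hence $\dim_\eta T(\theta_i,\theta_{i+1})=0$, that is, $\theta_i-\theta_{i+1}\geq l-1$.
\end{proof}

The construction in the first half of the next proof is of a familiar kind; compare the proof of \cite{DG2}, Theorem 4.1.

\begin{proposition}\label{step}
Suppose that $\lambda\in\Lambda^+(n)$ is not restricted, and put
$$d=\lambda^0_1+l\,\dot z_{n-1}(\barlambda)-(n-1)(l-1).$$
Then $I_n(\lambda)$ is projective if and only if $d\geq 0$ and $\dot I_n(\barlambda)$ is projective. In that case $z_{n-1}(\lambda)=d$.
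\end{proposition}

\begin{proof}
The weight $\xi=w_0(\lambda^0-(l-1)\delta)$ is dominant, with $\xi_1=\lambda^0_n<l$ and $\xi_n=\lambda^0_1-(n-1)(l-1)$. Put $U=T(\xi)\otimes\St$. This is injective over $G_1T$, and its highest weight $\xi+(l-1)\delta$ has multiplicity one. By (T3), $\hat Q(\lambda^0)$ is a summand of $U$ exactly once, and any summand $\hat Q(\lambda^0+l\gamma)$ has $\gamma\leq 0$. So the $\dot G$-module $\Hom_{G_1}(L(\lambda^0),U)$ has only weights $\gamma\leq 0$, and has the weight $0$ once. A dominant weight $\gamma\leq 0$ is zero, so this module is trivial. Hence, for every $\dot G$-module $M$,
\begin{equation}\label{hom}
\Hom_{G_1}(L(\lambda^0),U\otimes M^F)\cong M^F .
\end{equation}

Suppose that $d\geq 0$ and that $\dot I(\barlambda)$ is tilting. Then $V=U\otimes\dot I(\barlambda)^F$ is tilting. All entries of its weights are at least $\xi_n+l\,\dot z_{n-1}(\barlambda)=d$, so $V$ is polynomial. By (\ref{hom}) it contains $L(\lambda)$. For a simple polynomial module $L$ we have
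$$\Ext^1_G(L,V)\cong\Ext^1_G(T(\xi)^*\otimes L,\ \St\otimes\dot I(\barlambda)^F).$$
Every composition factor $L(\mu)$ of $T(\xi)^*\otimes L$ has $\mu_n\geq-\xi_1>-l$. By (T2), $\Ext^1_G(L(\mu),\St\otimes\dot I(\barlambda)^F)$ vanishes unless $\mu=(l-1)\delta+l\tau$ for a dominant weight $\tau$, in which case it equals $\Ext^1_{\dot G}(\dot L(\tau),\dot I(\barlambda))$. But then $l\tau_n>-l$, so $\tau$ is polynomial and this group is zero too. Thus $V$ is an injective polynomial module. It has $I(\lambda)$ as a summand, so $I(\lambda)$ is tilting.

Conversely, suppose that $I(\lambda)\cong T(\theta)$. By Proposition \ref{key} and (T2), it is injective over $G_1$. By (T3) and (T4), $\dot I(\barlambda)$ has a unique highest weight $\gamma$, and $\theta=\xi+(l-1)\delta+l\gamma$. Therefore $\gamma_n=\dot z_{n-1}(\barlambda)$ and
$$z_{n-1}(\lambda)=\theta_n=\xi_n+l\gamma_n=d.$$
In particular $d\geq 0$. The tilting module $U\otimes\dot T(\gamma)^F$ has highest weight $\theta$, so $I(\lambda)$ is a summand of it. Applying $\Hom_{G_1}(L(\lambda^0),-)$ and using (T4) and (\ref{hom}), we find that $\dot I(\barlambda)$ is a summand of $\dot T(\gamma)$. So it is tilting.
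\end{proof}

\begin{theorem}\label{projinj}
Let $\lambda\in\Lambda^+(n)$. If $\lambda$ is restricted then $I_n(\lambda)$ is projective. Suppose that $\lambda$ is not restricted.

(i) In characteristic $0$, the module $I_n(\lambda)$ is projective if and only if
$$\lambda^0_1+l\barlambda_n\geq(n-1)(l-1).$$

(ii) In characteristic $p>0$, write $\lambda=\sum_{i=0}^kN_i\lambda^i$ as in Section 5, with $\lambda^k\neq 0$. Let $h$ be the least of the remainders modulo $p$ of the numbers $\lambda^k_i+n-i$, $1\leq i\leq n$. Then $I_n(\lambda)$ is projective if and only if
$$\sum_{j<k}N_j\lambda^j_1+N_kh\geq(n-1)(N_k-1).$$
\end{theorem}

\begin{proof}
For restricted $\lambda$ the module $I_n(\lambda)$ is a summand of a tensor power of $E$, so it is tilting. In characteristic $0$ all $\dot G$-modules are projective and $\dot z_{n-1}(\barlambda)=\barlambda_n$, so (i) is Proposition \ref{step}.

By (\ref{last}), the inequality in (ii) says that $t_{n-1,k}(\lambda)\geq 0$. We show by induction on $k\geq 0$, for all $q$ at once, that $I(\lambda)$ is projective if and only if $t_{n-1,k}(\lambda)\geq 0$, and that in this case $z_{n-1}(\lambda)=t_{n-1,k}(\lambda)$. For $k=0$ this follows from the first paragraph and Proposition \ref{restricted}. Let $k\geq 1$, and put $t=\dot t_{n-1,k-1}(\barlambda)$.

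If $t<0$ then $\dot I(\barlambda)$ is not projective, so by Proposition \ref{step} neither is $I(\lambda)$. Moreover $\lambda^0_1\leq n(l-1)$, so (\ref{trec}) gives
$$t_{n-1,k}(\lambda)\leq n(l-1)-l-(n-1)(l-1)<0.$$
If $t\geq 0$ then $\dot I(\barlambda)$ is projective and $\dot z_{n-1}(\barlambda)=t$. By (\ref{trec}), the number $d$ of Proposition \ref{step} is then $t_{n-1,k}(\lambda)$, and that proposition completes the induction.
\end{proof}

\end{document}
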